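\documentclass[reqno]{amsbook}
\usepackage{amsmath,amssymb}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tch}{Tch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
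\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\se}{\mathsf e}
\newcommand{\APS}{\mathrm{APS}}

\begin{document}
\frontmatter
\title{The eta cochain and the Atiyah--Patodi--Singer formula for arbitrary vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J28, 58B34; Secondary 58J20, 58J32, 46L87}
\keywords{Manifolds with boundary, eta cochain, Connes--Chern character, spectral triple, non-self-adjoint operator}

\begin{abstract}
Getzler and Wu wrote the boundary term of the Atiyah--Patodi--Singer formula as the pairing of a single cochain, the eta cochain, with the Chern character of the twisting bundle. This cochain has a finite radius of convergence, and the pairing has been regarded as confined to almost flat bundles. We prove that it converges absolutely for every projection and every unitary, with no invertibility hypothesis. The same holds for the tail of the series in any finitely summable spectral triple. For a projection $p$ the sum is given by the eta invariant of the non-self-adjoint operator $(2p-1)D$, and for a unitary by the phase of a zeta determinant. We deduce a cohomological Atiyah--Patodi--Singer formula for all vector bundles, with a canonical boundary condition. No normalized cochain gives such a formula for the classical spectral boundary condition.
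\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter*{Introduction}

Let $M$ be a compact even dimensional manifold with boundary $N$. Let $\sD$ be a graded Dirac operator on $M$, of product type near $N$, with tangential operator $D$. A projection $p=p^*\in\Mat_r(C^\infty(M))$, constant in the normal direction near $N$, defines a hermitian bundle with connection. The theorem of Atiyah, Patodi and Singer \cite{APS75} reads
\begin{equation}\label{i:aps}
 \ind_{\APS}(p\sD^+p)=\int_M\omega_\sD\wedge\ch(p)-\xi(pDp),
 \qquad \xi=\tfrac12(\eta+\dim\ker),
\end{equation}
where $\omega_\sD$ is the local index form. The integral pairs the Chern character of $p$ with a current that depends on $\sD$ alone. The boundary term has no such structure: each bundle poses a new spectral problem.

Wu \cite{Wu93} and Getzler \cite{Get93a} set out to separate the operator from the bundle in the boundary term as well. Integrating the transgression of the JLO cocycle \cite{JLO88} of $D$ over all times, they obtained the \emph{eta cochain} $\eta^\bullet(D)$ on $C^\infty(N)$. They showed that $\xi(pDp)$ may be replaced in \eqref{i:aps} by the series
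\begin{equation}\label{i:series}
 \langle\eta^\bullet(D),\ch_\bullet(p)\rangle=\sum_n\langle\eta^n(D),\ch_n(p)\rangle,
\end{equation}
provided that $D$ is invertible and $p$ is \emph{almost flat} along $N$:
\begin{equation}\label{i:flat}
 \|[D,p]\|<\lambda_1:=\min\spec|D|.
\end{equation}
This hypothesis comes from the radius of convergence of $\eta^\bullet(D)$. It bounds the curvature of the bundle on $N$ in terms of $\lambda_1$. The equivariant version of Wang \cite{Wan06} and the odd dimensional version of Xie \cite{Xie13} carry the same hypothesis.

Lesch, Moscovici and Pflaum \cite{LMP12} avoided \eqref{i:flat} by retracting the entire cocycle, in the manner of \cite{CoMo93}, to a finite cocycle in relative cyclic cohomology. Their pairing involves two bundles and a homotopy between the boundary restrictions. They also observed that the eta cochain cannot be entire, and they concluded that the pairing \eqref{i:series} is necessarily restricted to almost flat bundles.

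The aim of this paper is to remove that restriction. The series \eqref{i:series} converges for every bundle, it can be summed in closed form, and it is the boundary term of an index formula.

\medskip

We now describe the results. The first (Theorem \ref{t:conv}) is that
\begin{equation}\label{i:conv}
 \sum_{n>d}\big|\langle\eta^n(D),\ch_n(p)\rangle\big|<\infty
\end{equation}
for every $d$-summable ungraded spectral triple and every projection $p$. The same is true for graded triples and unitaries. The operator $D$ may have a kernel. For a Dirac operator the terms with $n\le d$ exist too, so \eqref{i:series} is always defined.

The second result (Theorem \ref{t:sum}) identifies the sum. On any closed odd dimensional manifold,
\begin{equation}\label{i:even}
 \langle\eta^\bullet(D),\ch_\bullet(p)\rangle
 =\tfrac14\,\eta\big((2p-1)D\big)+\tfrac r4\,\eta(D).
\end{equation}
The operator $(2p-1)D$ is not self-adjoint, and its eta invariant counts eigenvalues by the sign of their real part. On any closed even dimensional manifold, and for every unitary $g$,
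\begin{equation}\label{i:odd}
 \langle\eta^\bullet(D),\ch_\bullet(g)\rangle=\frac1{2\pi}\Arg\det\big(D^-g^{-1}D^+g\big),
\end{equation}
the zeta regularized sum of the principal arguments of the eigenvalues. These are identities of real numbers, not only congruences.

The third result (Theorem \ref{t:index}) is the index formula. Let $J$ be the involution which is $+1$ on the spectral subspace $\Re\mu\ge0$ of $(2p-1)D$ and $-1$ on the spectral subspace $\Re\mu<0$. Its compression $pJp$ turns out to be self-adjoint and invertible. The positive spectral projection $P_p$ of $pJp$ is an elliptic boundary condition, and for all $p$ and all $\sD$
\begin{equation}\label{i:index}
 \ind(p\sD^+p,P_p)=\int_M\omega_\sD\wedge\ch(p)
 -\langle\eta^\bullet(D),\ch_\bullet(p)\rangle-h(p).
\end{equation}
The correction $h(p)$ is read off from the finitely many purely imaginary eigenvalues of $(2p-1)D$. For $p=1$ it equals $\frac12\dim\ker D$, and \eqref{i:index} is the theorem of Atiyah, Patodi and Singer. Under \eqref{i:flat} we recover the theorem of Getzler and Wu. A change of boundary condition is unavoidable: already on the circle, no normalized cochain reproduces $\xi(pDp)$ for all $p$ with $pDp$ invertible (Proposition \ref{p:nogo}). We do not prove an analogue of \eqref{i:index} for odd dimensional $M$.

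As a consequence, the reduced eta invariant of $D$ twisted by an arbitrary unitary connection is, modulo integers and up to the term $h$, the sum of an absolutely convergent series built from the heat kernel of the untwisted operator. Thus cyclic cochains compute the $\mathbb R/\mathbb Z$-valued indices of \cite{APS76}, which detect the torsion in $K$-homology.

\medskip

The analytical difficulty is that \eqref{i:conv} cannot follow from bounds on the norms of the $\eta^n(D)$. We rewrite the $n$-th term as an integral, over a mass $m\ge0$, of a trace containing $n$ factors of a compact operator $K(m)$. The relations $p=p^*=p^2$ make both $1+K(m)$ and $1-K(m)$ nonnegative, whatever the size of $[D,p]$. Hence the series is at worst on its circle of convergence. This worst case does occur, at the masses where $K(m)$ has an eigenvalue $\pm1$. There the supertrace supplies a factor which vanishes just fast enough to offset the divergent geometric series.

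Several tools come from earlier work. The Gaussian representation of the pairing goes back to Getzler \cite{Get93b} and Jaffe \cite{Jaf99}. Resolvent forms of the JLO cocycle, with a similar doubling, are used by Carey, Phillips, Rennie and Sukochev \cite{CPRS06}. Our operators $\cD+uQ$ are of the type of the spectral localizer \cite{LoSB17}, and the variation formula in Section \ref{s:sum} is the curvature computation of Bismut and Freed \cite{BiFr86}. Determinants like \eqref{i:odd} appear in \cite{AtSi84}. Perrot \cite{Per08} relates renormalized eta cochains to anomalies, and Abanov and Braverman \cite{AbBr05} study the effect of purely imaginary eigenvalues on the phase of a determinant.

\medskip

Chapter 1 fixes the notation, reduces both parities to one algebraic situation, and proves a local cancellation lemma. Chapter 2 contains the estimates, which are purely operator theoretic. The main results are proved in Chapter 3, whose last section explains how they fit with those of Getzler and Wu and with the conclusion of \cite{LMP12}.

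\chapter{Preliminaries}

We recall the eta cochain and rewrite its pairings with projections and unitaries in a common form. We then collect the two facts about Dirac operators that are needed later. Throughout, projections over an algebra are self-adjoint, eigenvalues are counted with algebraic multiplicity, and inner products are linear in the second variable. The letter $c$ denotes constants that may change from line to line.

\section{The eta cochain}

Let $(\mathcal A,H,D)$ be a spectral triple. Thus $D$ is self-adjoint, and $\mathcal A$ is a unital $*$-algebra of bounded operators which preserve the domain of $D$ and have bounded commutators with $D$. We assume that $(1+D^2)^{-1/2}$ lies in the Schatten class $\mathcal L^d$, for an integer $d\ge2$. We write $D$ also for $D\otimes1$ on $H^r$.

In the \emph{ungraded} case we put $\gamma=1$ and $c_D=\pi^{-1/2}$, and $n$ runs over even integers. In the \emph{graded} case $\gamma$ is the grading, $c_D=(2\pi i)^{-1}$, and $n$ runs over odd integers. With $\Delta_k$ the standard simplex, put
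\begin{equation}\label{e:bracket}
 \langle A_0,\dots,A_k\rangle_{tD}=\int_{\Delta_k}
 \Tr\big(\gamma A_0e^{-\sigma_0t^2D^2}\cdots A_ke^{-\sigma_kt^2D^2}\big)\,d\sigma .
\end{equation}
The components of the eta cochain are
\begin{multline}\label{e:eta}
 \eta^n(D)(a_0,\dots,a_n)=c_D\int_0^\infty t^n\sum_{j=0}^n(-1)^j\\
 \cdot\langle a_0,[D,a_1],\dots,[D,a_j],D,[D,a_{j+1}],\dots,[D,a_n]\rangle_{tD}\,dt .
\end{multline}
They exist for $n>d$, and for all $n$ when $D$ is a Dirac operator; see \cite{CoMo93,Wu93,Xie13}. On the chains that we use, this is proved again in Lemmas \ref{l:cancel} and \ref{l:terms}. The cochain is \emph{normalized}: it vanishes if $a_j=1$ for some $j\ge1$. For an ungraded Dirac operator, $\eta^0(D)(1)=\frac12\eta(D)$.

The Chern characters of a projection $p$ and of a unitary $g$ in $\Mat_r(\mathcal A)$ are given by $\ch_0(p)=\tr p$ and
\begin{align*}
 \ch_{2k}(p)&=(-1)^k\frac{(2k)!}{k!}\tr\big((p-\tfrac12)\otimes p^{\otimes2k}\big),\qquad k\ge1,\\
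 \ch_{2k+1}(g)&=\frac{(-1)^kk!}2
 \tr\big((g^{-1}\otimes g)^{\otimes(k+1)}-(g\otimes g^{-1})^{\otimes(k+1)}\big),\qquad k\ge0 .
\end{align*}

\begin{remark}
Our odd cycle is that of \cite[Sec.~1.3]{LMP12}, antisymmetrized under $g\mapsto g^{-1}$. For an invertible Dirac operator the two cycles give the same series, term by term. Indeed, in the normalized complex their difference in degree $2k+1$ is a multiple of $by$, where $y=\tr(1\otimes(g^{-1}\otimes g)^{\otimes(k+1)})$, and $By=0$. By the transgression formula, $\eta^{2k+1}(D)(by)$ is a multiple of the difference of the limits of the JLO cocycle on $y$ at $t=0$ and $t=\infty$. The first limit vanishes because $\tr(dg^{-1}dg)^{k+1}=0$, and the second by invertibility.
\end{remark}

\section{Graded pairs}

\begin{definition}
Let $\cH=\cH^+\oplus\cH^-$ be a Hilbert space with grading $\hat\gamma$ and supertrace $\Str$. A \emph{graded pair} $(\cD,Q)$ consists of an odd self-adjoint operator $\cD$ with $(1+\cD^2)^{-1/2}\in\mathcal L^d$, and an odd operator $Q=Q^*=Q^{-1}$ preserving the domain of $\cD$, such that $C=\cD Q+Q\cD$ is bounded.
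\end{definition}

For real $s$ and $u$ put
\[
 V=\tfrac12(\cD+Q\cD Q),\quad \cD_s=\cD-(1-s)V,\quad X_u=\cD+uQ,\quad
 \cZ=Q\cD,\quad Z=\cZ|_{\cH^+}.
\]
The operator $V=\frac12QC$ is bounded and commutes with $Q$, while $\cD_0$ anticommutes with $Q$. Hence $\cZ=Q\cD_0+\frac12C$ is a bounded perturbation of a skew-adjoint operator. Its resolvent is in $\mathcal L^d$, and its spectrum lies in the strip $|\Re\lambda|\le\frac12\|C\|$. Moreover
\begin{equation}\label{e:alg}
 Q\cZ Q=\cZ^*,\qquad X_u=Q(\cZ+u),\qquad X_u^2=\cD^2+uC+u^2 .
\end{equation}
So $X_u$ is invertible unless $-u$ is one of the finitely many real eigenvalues of $Z$. We call the pair \emph{regular} if $Z$ has no real eigenvalue.

We use the bracket \eqref{e:bracket} on $\cH$ with $\hat\gamma$ in place of $\gamma$, and we write $C^{(j)}$ for $j$ consecutive entries $C$. For all $n\ge0$ define
\begin{equation}\label{e:an}
 \omega_n(t)=(-t)^n\sum_{j=0}^n\langle Q,C^{(j)},\cD,C^{(n-j)}\rangle_{t\cD},\qquad
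 a_n=\frac12\Gamma\Big(\frac{n+1}2\Big)\int_0^\infty\omega_n(t)\,dt .
\end{equation}

\begin{lemma}\label{l:pairs}
\textup{(a)} Let $p$ be a projection over an ungraded triple, and let $\se_1,\se_2,\se_3$ be the Pauli matrices, with $\se_1\se_2=i\se_3$. On $\cH=H^r\otimes\mathbb C^2$ put
\[
 q=2p-1,\qquad\hat\gamma=\se_3,\qquad\cD=D\se_1,\qquad Q=-q\se_2 .
\]
Then $Z=iqD$, and $a_n=0$ for odd $n$. For even $n$,
\[
 a_n=2\pi i\,\langle\eta^n(D),\ch_n(p)\rangle\quad(n>0),\qquad
 a_0=2\pi i\,\eta^0(D)\big(\tr p-\tfrac r2\big).
\]

\textup{(b)} Let $g$ be a unitary over a graded triple. On $\cH=H^r\oplus H^r$ put
\[
 q=\begin{pmatrix}0&g\\g^{-1}&0\end{pmatrix},\quad
 \epsilon=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 \hat\gamma=\gamma\epsilon,\quad\cD=D,\quad Q=\gamma q .
\]
Then $a_n=0$ for even $n$, and $a_n=2\pi i\langle\eta^n(D),\ch_n(g)\rangle$ for odd $n$. The nonzero eigenvalues of $Z$ come in pairs $\pm\lambda$, where $-\lambda^2$ runs over the nonzero eigenvalues of $D^-g^{-1}D^+g$.

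The formulae for $a_n$ hold already for the integrands in $t$.
\end{lemma}

\begin{proof}
(a) Here $C=-i[D,q]\se_3$. In the $j$-th summand of $\omega_n$ the trace over $\mathbb C^2$ contributes
\[
 -(-i)^n\tr(\se_3\se_2\se_3^j\se_1\se_3^{n-j}),
\]
which is $0$ for odd $n$ and $2i(-1)^{k+j}$ for $n=2k$. It remains to use $[D,q]=2[D,p]$ and $\Gamma(k+\frac12)=\sqrt\pi\,(2k)!/(4^kk!)$.

(b) Here $C=-\gamma[D,q]$. For even $n$ the operator under the trace anticommutes with $\epsilon$, so its trace is zero. For $n=2k+1$, moving all factors $\gamma$ to the left gives
\[
 \langle Q,C^{(j)},\cD,C^{(n-j)}\rangle_{t\cD}
 =(-1)^{k+j}\langle\epsilon q,[D,q]^{(j)},D,[D,q]^{(n-j)}\rangle_{tD}.
\]
The formula for $a_n$ follows, since $\tr(\epsilon q\otimes q^{\otimes n})=-2(-1)^k\ch_n(g)/k!$. Finally
\[
 Z=\begin{pmatrix}0&gD^-\\-g^{-1}D^+&0\end{pmatrix}
 \quad\text{on }(H^+)^r\oplus(H^-)^r .\qedhere
\]
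\end{proof}

\section{A cancellation lemma}\label{s:cancel}

In the rest of this chapter $N$ is a closed riemannian manifold and $\mathcal A=C^\infty(N)$. The operator $D$ is the Dirac operator of a hermitian Clifford module $W$ with a unitary Clifford connection. If $\dim N$ is odd, we are in case (a) of Lemma \ref{l:pairs}, and we put $\epsilon=1$. If $\dim N$ is even, then $W$ is graded and we are in case (b). Put
\[
 D_s=\tfrac{1+s}2\,D+\tfrac{1-s}2\,qDq .
\]
Then $qD_sq=D_{-s}$, and $\cD_s$ equals $D_s\se_1$ in case (a) and $D_s$ in case (b). The proof of the next lemma adapts Gilkey's invariance argument \cite{Gil95}.

\begin{lemma}\label{l:cancel}
Let $L_j=D_{s_j}D_{s_j'}$ with $s_j,s_j'\in[-1,1]$. Let $P_0,\dots,P_k$ be words in $D$ and $q$ which together contain $w$ letters $D$, where $w\equiv\dim N\bmod2$. Then, uniformly in the $s_j$ and $s_j'$,
\[
 t^w\int_{\Delta_k}\Tr\big(\gamma\epsilon\,P_0e^{-\sigma_0t^2L_0}\cdots P_ke^{-\sigma_kt^2L_k}\big)\,d\sigma=O(t),
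 \qquad t\to0 .
\]
The same estimate holds for the supertrace on $\cH$ and words in $\cD$ and $Q$, with no condition on $w$.
\end{lemma}

\begin{proof}
The integral of the product over $\Delta_k$ is a contour integral of
\[
 (2\pi i)^{-1}e^zP_0(z+t^2L_0)^{-1}\cdots P_k(z+t^2L_k)^{-1}.
\]
Each $L_j$ is a differential operator with principal symbol $|\xi|^2$. The parameter dependent calculus \cite{See67}, \cite[Ch.~1]{Gil95} therefore gives an expansion of the left hand side,
\[
 \sum_{j\ge0}t^{j-\dim N}\int_Nb_j ,
\]
which is uniform in the parameters. We show that $b_j=0$ for $j\le\dim N$.

Locally $W$ is a sum of modules $\mathbb S\otimes W'$, with $\mathbb S$ a spinor bundle. Use normal coordinates and radial frames at a point. The variables there, and their weights, are as follows:
\begin{itemize}
\item the derivatives $\partial^\alpha g_{ab}$ of the metric, $|\alpha|\ge2$, of weight $|\alpha|$;
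\item the derivatives $\partial^\alpha A_a$ of the connection form of $W'$, $|\alpha|\ge1$, of weight $|\alpha|+1$;
\item the derivatives $\partial^\alpha q$, $|\alpha|\ge0$, of weight $|\alpha|$.
\end{itemize}
The density $b_j$ is a linear combination of traces of $\gamma\epsilon$ times products of these variables and of Clifford generators. The total weight is $j$, and all indices are contracted in pairs.

The number of Clifford generators has the parity of $w$, hence that of $\dim N$. Their trace over $\mathbb S$, with the chirality inserted if $\dim N$ is even, is thus a rotation invariant tensor which changes sign under reflections. By Weyl's theorem it is a combination of products of Kronecker symbols with one volume tensor. So in every monomial $\dim N$ indices of the variables are alternated.

By the symmetries in $\alpha$ and in $(a,b)$, a variable of the first two kinds can carry at most two alternated indices, and $\partial^\alpha q$ at most $\min(1,|\alpha|)$. These numbers never exceed the weight. Hence $b_j=0$ for $j<\dim N$.

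For $j=\dim N$ equality must hold in each factor. The variables of the first two kinds then have weight two. Only $q$ and its first derivatives occur, and the indices of the latter are all alternated. Since $q^2=1$ and $q\,dq=-dq\,q$, the matrix $q$ enters through the forms
\[
 \tr\big(\epsilon\,q^a(dq)^l\big),\qquad a\in\{0,1\},\quad l\equiv\dim N\bmod2 .
\]
In case (a) these vanish, because $(dq)^l$ anticommutes with $q$. In case (b) the matrix is off-diagonal if $a=1$. If $a=0$, the form is $\tr(dg\,dg^{-1})^{l/2}-\tr(dg^{-1}dg)^{l/2}$. This is zero for $l=0$, and for even $l>0$ both terms are $\pm\tr(g^{-1}dg)^l=0$.

For the last assertion, take the trace over $\mathbb C^2$ in case (a), and move the factors $\gamma$ to the left in case (b). The supertrace vanishes unless the numbers of letters $\cD$ and $Q$ are both odd in case (a), or both even in case (b). It is then a multiple of a trace of the first type.
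\end{proof}

The operators $C$ and $V$ are combinations of words with one letter $\cD$. In particular, for a Dirac operator,
\begin{equation}\label{e:small}
 \omega_n(t)=O(1)\quad\text{as }t\to0,\qquad\text{for every }n\ge0 .
\end{equation}

\section{Spectral asymmetry of non-self-adjoint operators}

For non-real $\lambda$ let $\Arg\lambda\in(-\pi,\pi)$ be the principal argument. \emph{For all real $\lambda$ we put $\Arg\lambda=0$.} On the negative axis this is the mean of the two limits. We also put $\sgn0=0$.

In case (a) let $T=qD_s$. Following \cite{Gil84}, define
\[
 \eta(T)=\Big(\sum_{\Re\mu>0}\mu^{-z}-\sum_{\Re\mu<0}(-\mu)^{-z}\Big)\Big|_{z=0},
\]
where $\mu$ runs over the eigenvalues of $T$. In case (b) let $L=D^-g^{-1}D^+g$, and define
\[
 \Arg\det L=-\frac d{dz}\Big|_{z=0}\ \frac1{2i}\sum_{\mu\notin\mathbb R}\big(\mu^{-z}-\bar\mu^{-z}\big),
\]
where $\mu$ runs over the eigenvalues of $L$. Both series are continued analytically from large $\Re z$.

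We need a common heat regularization of these two numbers. For $\tau>0$ put
\begin{equation}\label{e:psi}
 \psi_\tau(\lambda)=\Arg\lambda-\int_0^\tau\Im\Big[\big(\sqrt\pi\lambda-t^{-1}\big)e^{t^2\lambda^2}\Big]dt,
 \qquad\Lambda(\tau)=\sum_{\lambda\in\spec Z}\psi_\tau(\lambda).
\end{equation}
If $\pm\Im\lambda>|\Re\lambda|$, the two terms of the integrand have integrals $\pm\frac\pi2$ and $\frac12\Arg(-\lambda^2)$ over $(0,\infty)$. Their sum is $\Arg\lambda$. Therefore
\begin{equation}\label{e:psitail}
 \psi_\tau(\lambda)=\Im\int_\tau^\infty\big(\sqrt\pi\lambda-t^{-1}\big)e^{t^2\lambda^2}dt
 \qquad\text{if }\Re\lambda^2<0 .
\end{equation}
This covers all but finitely many eigenvalues of $Z$, so $\Lambda(\tau)$ converges absolutely. Off the real axis, $\psi_\tau$ is the imaginary part of a holomorphic function with derivative
\begin{equation}\label{e:dpsi}
 \big(\lambda^{-1}-\sqrt\pi\,\tau\big)e^{\tau^2\lambda^2}.
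\end{equation}

\begin{lemma}\label{l:Lambda}
Both analytic continuations are regular at $z=0$, and
\begin{equation}\label{e:etatau}
 \eta(T)=\lim_{\tau\to0}\eta_\tau(T),\qquad
 \eta_\tau(T):=\sum_{\mu\in\spec T}\big(\sgn\Re\mu-\operatorname{erf}(\tau\mu)\big).
\end{equation}
As $\tau\to0$, the function $\Lambda(\tau)$ tends to $\frac\pi2\eta(qD)$ in case \textup{(a)}, and to $\Arg\det L$ in case \textup{(b)}.
\end{lemma}

\begin{proof}
In case (a) we have $T^*=qTq$, so the spectrum of $T$ is invariant under conjugation. Adding $\psi_\tau(i\mu)$ and $\psi_\tau(i\bar\mu)$ gives $\Lambda(\tau)=\frac\pi2\eta_\tau(qD)$. Each of the finitely many $\mu$ with $\Re\mu^2\le0$ contributes $\sgn\Re\mu$ to both sides of the first identity in \eqref{e:etatau}. The remaining eigenvalues contribute
\[
 \frac2{\Gamma(\frac{z+1}2)}\int_0^\infty t^z\sum\mu e^{-t^2\mu^2}dt
 \qquad\text{and}\qquad
 \frac2{\sqrt\pi}\int_\tau^\infty\sum\mu e^{-t^2\mu^2}dt
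\]
to the eta function and to $\eta_\tau(T)$. Since $T^2=D_{-s}D_s$, Lidskii's theorem and Lemma \ref{l:cancel} show that the sum is bounded as $t\to0$. This proves the claims in case (a).

In case (b), with $\mu=-\lambda^2$,
\[
 \psi_\tau(\lambda)+\psi_\tau(-\lambda)=\Arg\mu+2\int_0^\tau\Im e^{-t^2\mu}\,\frac{dt}t .
\]
Each of the finitely many $\mu$ with $\Re\mu\le0$ contributes $\Arg\mu$ both to the limit of $\Lambda(\tau)$ and to $\Arg\det L$. The remaining eigenvalues contribute
\[
 \frac2{\Gamma(z)}\int_0^\infty t^{2z-1}\Im\sum e^{-t^2\mu}\,dt
 \qquad\text{and}\qquad
 -2\int_\tau^\infty\Im\sum e^{-t^2\mu}\,\frac{dt}t
\]
to the series defining $\Arg\det L$ and to $\Lambda(\tau)$. By \eqref{e:alg} and Lemma \ref{l:cancel}, $4i\Im\Tr e^{-t^2L}=\Str e^{t^2\cZ^2}=O(t)$. The claims follow.
\end{proof}

\chapter{Heat Kernel and Resolvent Estimates}

In this chapter $(\cD,Q)$ is an arbitrary graded pair. We first bound the individual terms $a_n$ and write them in resolvent form. Proposition \ref{p:abs} then gives the absolute convergence of $\sum a_n$. In the last section we move the summation under the time integral.

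\section{The individual terms}

\begin{lemma}\label{l:terms}
There is a constant $c$, independent of $n$, such that
\begin{equation}\label{e:holder}
 |\omega_n(t)|\le c\,\frac{n+1}{n!}\,\|C\|^n\,t^{n-1}(1+t^{-d}),\qquad t>0 .
\end{equation}
For each $n$ one has $\omega_n(t)=O(t^{-2})$ as $t\to\infty$. In particular, the integral defining $a_n$ converges absolutely for $n>d$.
\end{lemma}

\begin{proof}
Use H\"older's inequality with the exponents $1/\sigma_j$, together with
\[
 \|\cD e^{-\sigma t^2\cD^2/2}\|\le(\sigma t^2)^{-1/2},\quad
 \Tr e^{-t^2\cD^2/2}\le c(1+t^{-d}),\quad
 \int_{\Delta_{n+1}}\sigma_0^{-1/2}d\sigma\le\frac2{n!}.
\]
This gives \eqref{e:holder}.

For large $t$ we argue as in \cite{CoMo93} and \cite[Sec.~3.6]{LMP12}. Let $\Pi_0$ be the projection onto $\ker\cD$, and split each of the $n+2$ heat operators by $1=\Pi_0+(1-\Pi_0)$. The term without $\Pi_0$ decays exponentially. A term with at least one factor $\Pi_0$ and with $l$ factors $1-\Pi_0$ is $O(t^{n-2l})$, as one sees by rescaling the corresponding $l$ variables $\sigma_j$ by $t^2$. Since $\cD\Pi_0=0$ and $\Pi_0C\Pi_0=0$, a nonzero term of the $j$-th summand has at most $\lceil j/2\rceil+\lceil(n-j)/2\rceil\le n/2+1$ factors $\Pi_0$. Hence $l\ge n/2+1$.
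\end{proof}

\section{The resolvent form of the series}

For $m>0$ put $R=(\cD^2+m^2)^{-1}$ and
\[
 F=\cD R^{1/2},\quad S=mR^{1/2},\quad\sA=SQS,\quad\sB=\cD R,\quad K=mR^{1/2}CR^{1/2}.
\]
All these operators are bounded and self-adjoint. The operators $\sA$ and $\sB$ are odd, and $K$ is even. We have $F^2+S^2=1$ and $K=FQS+SQF$. Since $Q=Q^*=Q^{-1}$, it follows that
\begin{equation}\label{e:key}
 1\pm K=(F\pm QS)^*(F\pm QS),\qquad F\pm QS=X_{\pm m}R^{1/2}.
\end{equation}
Thus $\|K\|\le1$, with equality only if $m$ or $-m$ is an eigenvalue of $Z$. This bound replaces almost flatness. We also record
\begin{equation}\label{e:bounds}
 \|\sA\|\le1,\qquad\|\sB\|\le\frac1{2m},\qquad\|K\|\le\frac{\|C\|}m,\qquad\sup_{m>0}\|K\|_d<\infty .
\end{equation}
The last bound follows from $\|K\|_d\le2\|S\|_d$ for $m\le1$, and from $\|K\|_d\le\|C\|\,\|R^{1/2}\|_d$ for $m\ge1$.

On $\ker\cD$ we have $S=1$ and $F=\sB=0$, and on its orthogonal complement $\cD$ is invertible. Hence $F,S,\sA,\sB,K$ extend to self-adjoint functions of $m$ which are norm analytic on a neighborhood of $[0,\infty)$ in $\mathbb R$.

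For $n>d$ and $u,y>0$ define
\begin{equation}\label{e:Wn}
 W_n(u,y)=\int_0^\infty t^3e^{-t^2(u^2+y)}(tu)^n\omega_n(t)\,dt .
\end{equation}
By Lemma \ref{l:terms} and Fubini's theorem, $a_n=\iint W_n\,du\,dy$. The Laplace transform turns the simplex integral into a product of resolvents. With $m^2=u^2+y$ this gives
\begin{equation}\label{e:Wres}
 W_n(u,y)=\frac{(-u)^n}2\sum_{j=0}^n\Str\big(QR(CR)^j\,\cD R(CR)^{n-j}\big).
\end{equation}
Substitute $u=mv$ and $y=m^2(1-v^2)$, with $0<v<1$, so that $du\,dy=2m^2\,dm\,dv$. Integrating over $v$ we obtain
\begin{equation}\label{e:fn}
 a_n=(-1)^n\int_0^\infty f_n\,dm,\qquad\iint|W_n|\,du\,dy=\int_0^\infty|f_n|\,dm,
\end{equation}
where
\[
 f_n(m)=\frac1{n+1}\sum_{j=0}^n\Str\big(\sA K^j\sB K^{n-j}\big).
\]

\section{Absolute convergence}

\begin{proposition}\label{p:abs}
For every graded pair,
\[
 \sum_{n>d}\int_0^\infty|f_n(m)|\,dm<\infty .
\]
If the pair is regular, then $|a_n|\le c\varrho^n$ for some $\varrho<1$.
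\end{proposition}

\begin{proof}
By H\"older's inequality and \eqref{e:bounds}, $|f_n|\le c\|\sB\|\,\|K\|^{n-d}$. Hence $\sum_{n>d}|f_n|=O(m^{-2})$ as $m\to\infty$. If the pair is regular, then $K(0)=0$ and $\|K(m)\|<1$ for all $m$. In that case $\varrho=\sup_m\|K\|<1$, and both assertions follow.

In general it remains to show that $\sum_{n>d}|f_n|$ is integrable near each $m_0\ge0$. We apply Rellich's theorem \cite[II.6, VII.1]{Kat76} to $K$ on $\cH^+$ and on $\cH^-$. Near $m_0$, the finitely many eigenvalues that tend to $\pm1$ are analytic functions $\kappa_\alpha(m)$. They have analytic orthonormal eigenvectors $e_\alpha(m)$, each in $\cH^+$ or in $\cH^-$. If $\Pi$ is the projection onto their span, then $\|K(1-\Pi)\|\le\varrho<1$ near $m_0$.

By \eqref{e:key}, none of the analytic functions $1-|\kappa_\alpha|$ vanishes identically. Therefore
\[
 \mathcal E(m):=\sum_\alpha\sum_{j\ge0}\frac{|\kappa_\alpha|^j}{j+1}
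 \le\sum_\alpha\big(1-\log(1-|\kappa_\alpha|)\big)
\]
is integrable near $m_0$.

Split both $K^j$ and $K^{n-j}$ in $f_n$ by $1=\Pi+(1-\Pi)$. The part without $\Pi$ is $O(\varrho^{n-d})$. The parts with one factor $\Pi$ are bounded by
\[
 \frac c{n+1}\sum_\alpha\sum_{j=0}^n|\kappa_\alpha|^j\varrho^{n-j},
\]
whose sum over $n$ is at most $c\,\mathcal E/(1-\varrho)$.

Write $\sA_{\alpha\beta}=\langle e_\alpha,\sA e_\beta\rangle$, and likewise for $\sB$. As $\sA$ and $\sB$ are odd and self-adjoint, the part with two factors $\Pi$ is
\[
 2i\sum_{e_\alpha\in\cH^-,\ e_\beta\in\cH^+}\Im\big(\overline{\sA_{\alpha\beta}}\,\sB_{\alpha\beta}\big)\,\chi_n,
 \qquad
 \chi_n=\int_0^1\big(\sigma\kappa_\alpha+(1-\sigma)\kappa_\beta\big)^nd\sigma .
\]
Fix $\alpha$ and $\beta$. If $\kappa_\alpha(m_0)=-\kappa_\beta(m_0)$, the formula
\[
 \chi_n=\frac{\kappa_\alpha^{n+1}-\kappa_\beta^{n+1}}{(n+1)(\kappa_\alpha-\kappa_\beta)}
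\]
shows that $\sum_n|\chi_n|\le c\,\mathcal E$.

There remains the case $\kappa_\alpha(m_0)=\kappa_\beta(m_0)$. Replacing $Q$ by $-Q$ changes the signs of $K$ and $\sA$, so we may assume that the common value is $-1$. Put
\[
 Y=F+QS,\qquad\ell_\alpha=\|Ye_\alpha\|=(1+\kappa_\alpha)^{1/2}.
\]
For $m\ne m_0$ the inequality of the arithmetic and geometric means gives
\begin{equation}\label{e:geom}
 \sum_{n\ge0}|\chi_n|=\int_0^1\frac{d\sigma}{\sigma\ell_\alpha^2+(1-\sigma)\ell_\beta^2}
 \le\frac\pi{2\ell_\alpha\ell_\beta}.
\end{equation}
The proof will be complete once we show that
\begin{equation}\label{e:vanish}
 \big|\Im\big(\overline{\sA_{\alpha\beta}}\,\sB_{\alpha\beta}\big)\big|\le c\,\ell_\alpha\ell_\beta .
\end{equation}

The operator $SY=\sA+m\sB$ is self-adjoint. Hence the analytic function
\[
 x(m)=\langle e_\alpha,SYe_\beta\rangle=\sA_{\alpha\beta}+m\sB_{\alpha\beta}
\]
satisfies
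\[
 |x|\le\min(\ell_\alpha,\ell_\beta),\qquad
 \Im\big(\overline{\sA_{\alpha\beta}}\,\sB_{\alpha\beta}\big)=\Im(\bar x\,\sB_{\alpha\beta}).
\]
Let a prime denote $d/dm$. The functional calculus gives $SF'-FS'=-\sB$, and so
\[
 (SY)'=S'Y+Y^*S'-\sB .
\]
Differentiate $x$. Apart from $-\sB_{\alpha\beta}$, each term is the inner product of a bounded vector with $Ye_\alpha$ or with $Ye_\beta$. Thus $\sB_{\alpha\beta}=-x'+O(\ell_\alpha+\ell_\beta)$, and
\[
 |\Im(\bar x\,\sB_{\alpha\beta})|\le|\Im(\bar xx')|+c\,\ell_\alpha\ell_\beta .
\]
If $x$ is not identically zero, write $x=(m-m_0)^kx_1$ with $x_1(m_0)\ne0$. Then $\Im(\bar xx')=|x|^2\Im(x_1'/x_1)$, which is $O(\ell_\alpha\ell_\beta)$. This proves \eqref{e:vanish}.
\end{proof}

\section{Summation under the time integral}

For $t,u>0$ put $\Omega(t,u)=\langle Q,\cD\rangle_{t\cD+uQ}$. The Duhamel expansion in $tuC$ gives
\begin{equation}\label{e:duhamel}
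 \Omega(t,u)=e^{-u^2}\sum_{n\ge0}u^n\omega_n(t).
\end{equation}
Since $Q$ is odd, the cyclicity of the supertrace yields $\langle Q,Q\rangle_{tX_u}=0$. Writing $\cD=X_u-uQ$ we find
\begin{equation}\label{e:Omega}
 \Omega(t,tu)=\Str\big(QX_ue^{-t^2X_u^2}\big).
\end{equation}

\begin{lemma}\label{l:Theta}
For $\tau>0$ the function $\Omega$ is integrable over $\{t\ge\tau,\ u>0\}$. Its integral is
\begin{equation}\label{e:Theta}
 \Theta(\tau)=\frac12\int_0^\infty\Str\big(QX_u^{-1}e^{-\tau^2X_u^2}\big)\,du=-i\int_0^\infty\Im\phi(u)\,du,
\end{equation}
where $\phi(u)=\Tr_{\cH^+}\big(e^{-\tau^2X_u^2}(Z+u)^{-1}\big)$.
\end{lemma}

\begin{proof}
We have to show that $u\mapsto\int_\tau^\infty t\,|\Omega(t,tu)|\,dt$ is integrable. For $u\ge2\|C\|$ we have $X_u^2\ge\cD^2+u^2/2$, which gives Gaussian decay.

Near a given $u_0\ge0$, the eigenvalues of $X_u$ that stay away from zero make a bounded contribution. The others are finitely many analytic functions $\mu(u)$, with analytic orthonormal eigenvectors $e(u)$. Such an eigenvalue contributes $\mu e^{-t^2\mu^2}\langle\hat\gamma e,Qe\rangle$ to \eqref{e:Omega}.

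Suppose $\mu\neq0$. Differentiate $X_ue=\mu e$ and pair the result with $\hat\gamma e$, which is an eigenvector for $-\mu$ and is therefore orthogonal to $e$. This gives
\[
 \langle\hat\gamma e,Qe\rangle=2\mu\langle\hat\gamma e,\partial_ue\rangle .
\]
The contribution is thus $O(\mu^2e^{-t^2\mu^2})$, and its integral against $t\,dt$ is bounded near $u_0$.

Integration in $t$ now gives the first formula in \eqref{e:Theta}. By \eqref{e:alg}, the traces of $QX_u^{-1}e^{-\tau^2X_u^2}$ over $\cH^+$ and $\cH^-$ are $\overline{\phi(u)}$ and $\phi(u)$. This gives the second.
\end{proof}

\begin{proposition}\label{p:interchange}
Let $\Omega_{>d}$ be the sum of the terms with $n>d$ in \eqref{e:duhamel}. Then
\[
 \sum_{n>d}a_n=\int_0^\infty\!\!\int_0^\infty\Omega_{>d}(t,u)\,du\,dt .
\]
If $\omega_0,\dots,\omega_d$ are integrable at $t=0$, then $\sum_{n\ge0}a_n=\lim_{\tau\to0}\Theta(\tau)$.
\end{proposition}

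\begin{proof}
The function $\Omega_{>d}$ is integrable over the quadrant. For $t\le1$ this follows from \eqref{e:holder}, and for $t\ge1$ from Lemmas \ref{l:terms} and \ref{l:Theta}.

Fix $u>0$. For $y>u\|C\|$ the bound \eqref{e:holder} allows us to sum \eqref{e:Wn} under the integral:
\begin{equation}\label{e:laplace}
 \sum_{n>d}W_n(u,y)=\int_0^\infty t^3e^{-yt^2}\,\Omega_{>d}(t,tu)\,dt .
\end{equation}
The right hand side is holomorphic for $\Re y>0$, because $\Omega_{>d}(t,tu)$ is bounded in $t$, by Lemma \ref{l:terms} and \eqref{e:Omega}.

The left hand side is holomorphic there too. Indeed, with $m^2=u^2+\Re y$ we can write $(\cD^2+u^2+y)^{-1}=R^{1/2}UR^{1/2}$, where $\|U\|\le1$. Then \eqref{e:Wres} and $\|K\|\le1$ give $|W_n|\le c\,(n+1)(u/m)^n$, locally uniformly in $y$.

Hence \eqref{e:laplace} holds for all $y>0$. Integrate it over $u$ and $y$. On the left, sum and integral commute by \eqref{e:fn} and Proposition \ref{p:abs}. On the right, Fubini's theorem gives $\iint\Omega_{>d}$. Adding the terms with $n\le d$ proves the last assertion.
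\end{proof}

\chapter{The Main Results}

We first state the convergence theorem, and then evaluate the series for Dirac operators. Section \ref{s:bc} constructs the boundary condition attached to a projection, and Section \ref{s:index} proves the index formula. The final section returns to the almost flat theory.

\section{Convergence of the pairing}

\begin{theorem}\label{t:conv}
Let $(\mathcal A,H,D)$ be a $d$-summable spectral triple. The operator $D$ need not be invertible.
\begin{enumerate}
\item In the ungraded case, $\sum_{n>d}\langle\eta^n(D),\ch_n(p)\rangle$ converges absolutely for every projection $p\in\Mat_r(\mathcal A)$. The terms decay exponentially if $(2p-1)D$ has no eigenvalue in $i\mathbb R$.
\item In the graded case, $\sum_{n>d}\langle\eta^n(D),\ch_n(g)\rangle$ converges absolutely for every unitary $g\in\Mat_r(\mathcal A)$. The terms decay exponentially if $D$ is invertible and $D^-g^{-1}D^+g$ has no negative eigenvalue.
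\end{enumerate}
For the Dirac operators of Section \textup{\ref{s:cancel}} the terms with $n\le d$ exist as well.
\end{theorem}

\begin{proof}
Combine Lemma \ref{l:pairs}, formula \eqref{e:fn} and Proposition \ref{p:abs}. The last assertion follows from \eqref{e:small} and Lemma \ref{l:terms}. For the term $\eta^0(D)(1)$ use Lemma \ref{l:cancel}.
\end{proof}

\section{The sum of the series}\label{s:sum}

\begin{theorem}\label{t:sum}
Let $D$ be a Dirac operator on a closed manifold $N$.
\begin{enumerate}
\item If $\dim N$ is odd, then for every projection $p\in\Mat_r(C^\infty(N))$
\[
 \langle\eta^\bullet(D),\ch_\bullet(p)\rangle=\tfrac14\,\eta\big((2p-1)D\big)+\tfrac r4\,\eta(D).
\]
\item If $\dim N$ is even and $D$ is graded, then for every unitary $g\in\Mat_r(C^\infty(N))$
\[
 \langle\eta^\bullet(D),\ch_\bullet(g)\rangle=\frac1{2\pi}\Arg\det\big(D^-g^{-1}D^+g\big).
\]
\end{enumerate}
\end{theorem}

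\begin{proof}
By Lemmas \ref{l:pairs} and \ref{l:Lambda} and Proposition \ref{p:interchange}, it suffices to prove that
\begin{equation}\label{e:goal}
 \Theta(\tau)-i\Lambda(\tau)=O(\tau),\qquad\tau\to0 .
\end{equation}
We deform $\cD$ through the graded pairs $(\cD_{s,\delta},Q)$, where
\[
 \cD_{s,\delta}=\cD_s+i\delta Q\hat\gamma,\qquad s\in[0,1],\quad\delta\in\mathbb R .
\]
In the rest of the proof $X_u,\cZ,Z,\Theta,\Lambda$ refer to this family. The parameter $\delta$ adds $i\delta$ to $Z$. So the regular pairs form an open dense set of parameters.

\smallskip
\emph{Step 1: for fixed $\tau$, the difference $\Theta-i\Lambda$ is smooth in $(s,\delta)$.}
Near a given parameter choose a large $\rho>\|C\|$ such that $Z$ has no eigenvalue of modulus $\rho$, and such that $\Re\lambda^2\le-1$ for all eigenvalues with $|\lambda|>\rho$. The Riesz projection $\Pi$ of $Z$ for the disc $|\lambda|<\rho$ is a smooth family of smoothing operators of finite rank. We show that both $-i\Theta$ and $\Lambda$ differ from $\sum_{|\lambda|<\rho}\Arg\lambda$ by smooth functions.

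By \eqref{e:psi}, \eqref{e:psitail} and Lidskii's theorem,
\[
 \Lambda-\sum_{|\lambda|<\rho}\Arg\lambda=\Im\Tr\big(E(Z)\Pi\big)
 +\Im\int_\tau^\infty\Tr\big((\sqrt\pi Z-t^{-1})e^{t^2Z^2}(1-\Pi)\big)dt
\]
for an entire function $E$. The right hand side is smooth, since $-Z^2$ has principal symbol $|\xi|^2$ and its heat semigroup decays exponentially on $\ran(1-\Pi)$.

For $\Theta$, note that on $\cH^+$
\[
 e^{-\tau^2X_u^2}=1-\int_0^{\tau^2}e^{-yX_u^2}dy\;(Z+u)^*(Z+u).
\]
Also, $(Z+u)^{-1}(1-\Pi)$ is smooth for all real $u$. Hence
\[
 \phi(u)-\Tr\big((Z+u)^{-1}\Pi\big)
\]
extends to a smooth function of $(u,s,\delta)$. For $u_1>\rho$ we have
\[
 -\int_0^{u_1}\Im\Tr\big((Z+u)^{-1}\Pi\big)du=\sum_{|\lambda|<\rho}\Arg\lambda-\Im\Tr\big(\log(u_1+Z)\,\Pi\big).
\]
Real eigenvalues contribute zero to both sides, by our convention on $\Arg$. The last term is smooth. The integral of $\phi$ over $[u_1,\infty)$ is smooth too, because $X_u$ is invertible there and all derivatives of $\phi$ have Gaussian decay. This completes Step 1.

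\smallskip
\emph{Step 2: the derivative in $s$.}
Assume first that the pair is regular. Put $\theta(x)=x^{-1}e^{-\tau^2x^2}$. We have $\partial_uX_u=Q$ and $\partial_sX_u=V$. In an eigenbasis of $X_u$, the derivative of $\theta(X_u)$ is obtained by multiplying the matrix entries of $Q$ or $V$ by the divided differences $\theta[a,b]$. Now $\hat\gamma$ exchanges the eigenspaces for $a$ and $-a$, and
\[
 \theta[a,b]+\theta[-a,b]=2\,\frac{e^{-\tau^2a^2}-e^{-\tau^2b^2}}{a^2-b^2}
 =-2\tau^2\int_0^1e^{-\tau^2(\sigma a^2+(1-\sigma)b^2)}d\sigma .
\]
It follows that
\[
 \partial_s\Str\big(Q\theta(X_u)\big)-\partial_u\Str\big(V\theta(X_u)\big)=-2\tau^2\langle Q,V\rangle_{\tau X_u}.
\]
Write $X=\cD_{s,\delta}$ and $\widetilde X=-QXQ=X-2sV$. Integration over $u$ gives
\begin{equation}\label{e:dTheta}
 \partial_s\Theta=-\tfrac12\Str\big(VX^{-1}e^{-\tau^2X^2}\big)-\tau^2\int_0^\infty\langle Q,V\rangle_{\tau X_u}\,du .
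\end{equation}

Next, $\partial_s\cZ=QV$ and $\cZ^2=-\widetilde XX$. The restriction of $\cZ$ to $\cH^-$ is conjugate to $Z^*$ by $Q$. From \eqref{e:dpsi} we therefore obtain
\begin{equation}\label{e:dLambda}
\begin{split}
 i\,\partial_s\Lambda&=\tfrac12\Str\big(QV(\cZ^{-1}-\sqrt\pi\,\tau)e^{\tau^2\cZ^2}\big)\\
 &=-\tfrac12\Str\big(VX^{-1}e^{-\tau^2X\widetilde X}\big)
 -\tfrac{\sqrt\pi}2\,\tau\Str\big(QVe^{-\tau^2\widetilde XX}\big).
\end{split}
\end{equation}
In the second line the odd operator $Q$ has been moved around the supertrace.

Subtract \eqref{e:dLambda} from \eqref{e:dTheta}, and apply Duhamel's formula with $X^2-X\widetilde X=2sXV$. The inverse of $X$ cancels:
\begin{equation}\label{e:dDelta}
\begin{split}
 \partial_s(\Theta-i\Lambda)={}&s\tau^2\int_0^1\Str\big(Ve^{-\sigma\tau^2X^2}Ve^{-(1-\sigma)\tau^2X\widetilde X}\big)d\sigma\\
 &+\tfrac{\sqrt\pi}2\,\tau\Str\big(QVe^{-\tau^2\widetilde XX}\big)
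 -\tau^2\int_0^\infty\langle Q,V\rangle_{\tau X_u}\,du .
\end{split}
\end{equation}
The right hand side is continuous at all $(s,\delta)$. By Step 1 and density, \eqref{e:dDelta} holds for all parameters.

\smallskip
\emph{Step 3: the limit $\tau\to0$.}
Set $\delta=0$, so that $X=\cD_s$ and $\widetilde X=\cD_{-s}$. The first two terms of \eqref{e:dDelta} are $O(\tau)$, uniformly in $s$, by Lemma \ref{l:cancel}. Since $\cD_sQ+Q\cD_s=sC$, the third term has the Duhamel expansion
\[
 -\frac\tau2\sum_{n\ge0}\Gamma\Big(\frac{n+1}2\Big)(-s\tau)^n\sum_{j=0}^n\langle Q,C^{(j)},V,C^{(n-j)}\rangle_{\tau\cD_s}.
\]
Each summand with $n<d$ is $O(\tau)$ by Lemma \ref{l:cancel}. By H\"older's inequality the others add up to at most
\[
 c\,\tau^{1-d}\sum_{n\ge d}\Gamma\Big(\frac{n+1}2\Big)\frac{(\tau\|C\|)^n}{n!}=O(\tau).
\]

Finally, at $s=0$ the operator $Z$ is skew-adjoint. An eigenvalue $i\mu$ contributes
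\[
 \int_0^\infty\frac{\mu\,e^{-\tau^2(u^2+\mu^2)}}{u^2+\mu^2}\,du=\sqrt\pi\int_\tau^\infty\mu e^{-t^2\mu^2}dt=\psi_\tau(i\mu)
\]
to $-i\Theta$. So $\Theta=i\Lambda$ at $s=0$. Integrating \eqref{e:dDelta} over $s\in[0,1]$ proves \eqref{e:goal}.
\end{proof}

\section{The boundary condition attached to a projection}\label{s:bc}

From now on $\dim N$ is odd, $q=2p-1$ and $T=qD$. For orthogonal projections $P,P'$ with compact difference, let $[P:P']$ be the index of $P'\colon\ran P\to\ran P'$. This is the regularized difference $\operatorname{rank}P-\operatorname{rank}P'$. It is additive, and it is constant in norm continuous families \cite[Sec.~15]{BBWo93}.

We use the indefinite inner product $(v,w)_q=\langle v,qw\rangle$ on $L^2(N;W)^r$. A \emph{$q$-symmetry} is a bounded operator $J$ with $J^2=1$ and $J^*=qJq$.

\begin{lemma}\label{l:krein}
Let $J$ be a $q$-symmetry.
\begin{enumerate}
\item The operator $pJp$ is self-adjoint on $\ran p$ and has no spectrum in $(-1,1)$. Its positive spectral projection $P(J)$ thus depends continuously on $J$.
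\item Let $Jv=-v$ and $(v,v)_q\ne0$. Then $J'=J+2v\,(v,\cdot)_q/(v,v)_q$ is a $q$-symmetry. The relative index $[P(J'):P(J)]$ is $1$ if $(v,v)_q>0$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $G=qJ$ is self-adjoint and satisfies $qGq=G^{-1}$. Hence $G+G^{-1}$ commutes with $p$, and $pJp=pGp=\frac12p(G+G^{-1})p$. This proves (1).

That $J'$ is a $q$-symmetry is immediate. Since $q|G|^aq=|G|^{-a}$, the operators $|G|^a$ preserve $(\cdot,\cdot)_q$. Deform $(J,v)$ through $(|G|^aJ|G|^{-a},|G|^av)$, with $0\le a\le\frac12$. The relative index does not change. At the end $J$ has become $q\sgn G$, which commutes with $q$.

Now $pv$ and $(1-p)v$ both lie in $\ker(J+1)$. Shrink the shorter of the two to zero. This keeps $(v,v)_q\ne0$. If $v\in\ran p$, then $P(J')$ is $P(J)$ plus the projection onto $\mathbb Cv$. If $v\in\ker p$, then $P(J')=P(J)$.
\end{proof}

The spectrum of $T$ lies in the strip $|\Im\mu|\le\|[D,p]\|$. Choose $\rho>\|[D,p]\|$ such that $T$ has no eigenvalue of modulus $\rho$. Let $\Pi$ be the Riesz projection for $|\mu|<\rho$. Split it and its range $\cV$ according to the sign of $\Re\mu$:
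\[
 \Pi=\Pi^++\Pi^0+\Pi^-,\qquad\cV=\cV^+\oplus\cV^0\oplus\cV^- .
\]
Since $T^*=qTq$, each of these projections is self-adjoint for $(\cdot,\cdot)_q$. Hence $(\cdot,\cdot)_q$ is nondegenerate on each summand. The summands are mutually orthogonal both for $(\cdot,\cdot)_q$ and for $\langle\cdot,D\,\cdot\rangle=(\cdot,T\,\cdot)_q$.

The operator $\widetilde T=T(1-\Pi)-\Pi$ has no spectrum in $i\mathbb R$. By \cite{See67}, $\widetilde J=\widetilde T(\widetilde T^2)^{-1/2}$ is a classical pseudodifferential operator of order zero. Both $\widetilde J$ and
\begin{equation}\label{e:J}
 J=\widetilde J+2(\Pi^++\Pi^0)
\end{equation}
are $q$-symmetries. The operator $J$ is $+1$ on the root spaces with $\Re\mu\ge0$ and $-1$ on the others. Neither $J$ nor $\cV^0$ depends on $\rho$.

For a self-adjoint operator $A$ and a finite dimensional space $\cV$, let $\sig(A|\cV)$ be the number of positive squares of the form $\langle\cdot,A\,\cdot\rangle$ on $\cV$ minus the number of negative ones.

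\begin{definition}
We put $P_p=P(J)$ and
\[
 h(p)=\tfrac14\big(\dim\cV^0+\sig(q|\cV^0)-\sig(D|\cV^0)\big).
\]
\end{definition}

The principal symbol of $pJp$ is the sign of the symbol of $pDp$. So $P_p$ is a pseudodifferential projection with the same principal symbol as $P_{\APS}=1_{[0,\infty)}(pDp)$.

If $D$ is invertible, then both forms are nondegenerate on $\cV^0$. Its two parts with $\Im\mu>0$ and $\Im\mu<0$ are isotropic, so both signatures vanish. In this case $h(p)$ is half the number of eigenvalues of $T$ on the positive imaginary axis.

\begin{proposition}\label{p:xi}
For every projection $p\in\Mat_r(C^\infty(N))$,
\[
 \langle\eta^\bullet(D),\ch_\bullet(p)\rangle+h(p)=\xi(pDp)+[P_p:P_{\APS}].
\]
\end{proposition}

\begin{proof}
The constructions above apply to $D_s$ and $T_s=qD_s$ for $0\le s\le1$. We mark the resulting objects by a subscript $s$, and we put
\[
 I(s)=\tfrac14\big(\eta(T_s)+\eta(D_s)\big)+h_s-[P(J_s):P(J_0)].
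\]
The operator $D_0=pDp\oplus(1-p)D(1-p)$ commutes with $q$. Hence $P(J_0)=P_{\APS}$ and $I(0)=\xi(pDp)$. By Theorem \ref{t:sum} it suffices to show that $I$ is locally constant.

Fix $s_0$, and use one radius $\rho$ for all nearby $s$. Then $\Pi_s$ is smooth in $s$, so $\dim\cV_s$ and $\sig(q|\cV_s)$ are constant. We write $\doteq$ for equality up to a constant near $s_0$.

\smallskip
\emph{The term $\eta(T_s)$.} As in Step 1 of the proof of Theorem \ref{t:sum}, the function $\eta_\tau(T_s)-\dim\cV_s^++\dim\cV_s^-$ is smooth in $s$. By \eqref{e:etatau} its derivative is
\[
 -\frac{2\tau}{\sqrt\pi}\Tr\big((\partial_sT_s)\,e^{-\tau^2T_s^2}\big).
\]
This is $O(\tau)$, uniformly in $s$, by Lemma \ref{l:cancel}. Letting $\tau\to0$ gives
\begin{equation}\label{e:c1}
 \eta(T_s)\doteq\dim\cV_s^+-\dim\cV_s^- .
\end{equation}

\emph{The term $\eta(D_s)$.} The same argument shows that $\eta(D_s)$ changes only through eigenvalues passing through zero. For a path of self-adjoint operators, call the net change in the sum of the signs of these eigenvalues its \emph{jump}. Up to the usual kernel corrections at the endpoints, this is twice the spectral flow. So it is additive and homotopy invariant.

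Consider the family $D_s+y\Pi_s^*\Pi_s$, with $y\ge0$. We have $\Pi_s^*D_s=D_s\Pi_s$. If $v$ is a null vector, applying $1-\Pi_s^*$ gives $(1-\Pi_s)v\in\ker D_s\subset\cV_s$, and hence $v\in\cV_s$. The kernel is therefore the null space of the form $\langle\cdot,(D_s+y)\,\cdot\rangle$ on $\cV_s$.

At each crossing the derivative in $y$ is the positive form $\|v\|^2$. For a fixed large $y_0$ the operators with $y=y_0$ are invertible for all $s$ near $s_0$. Thus the jump along $0\le y\le y_0$ is $\dim\cV_s-\sig(D_s|\cV_s)$. Homotopy invariance on the rectangle $[s_0,s]\times[0,y_0]$ now gives $\eta(D_s)\doteq\sig(D_s|\cV_s)$.

On $\cV_s^\pm$ the hermitian forms $\big(\cdot,((1-a)T_s\pm a)\,\cdot\big)_q$, $0\le a\le1$, are nondegenerate. So $\sig(D_s|\cV_s^\pm)=\pm\sig(q|\cV_s^\pm)$, and we obtain
\begin{equation}\label{e:c2}
 \eta(D_s)\doteq\sig(q|\cV_s^+)-\sig(q|\cV_s^-)+\sig(D_s|\cV_s^0).
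\end{equation}

\emph{The relative index.} The family $\widetilde J_s$ is norm continuous, with compact differences, because
\[
 \widetilde J_s-\widetilde J_{s'}=\frac1\pi\int_{-\infty}^\infty
 (\widetilde T_s+iu)^{-1}(\widetilde T_{s'}-\widetilde T_s)(\widetilde T_{s'}+iu)^{-1}du .
\]
Hence $[P(\widetilde J_s):P(J_0)]$ is constant. Choose a $(\cdot,\cdot)_q$-orthogonal basis of $\cV_s^+\oplus\cV_s^0$. By \eqref{e:J}, one passes from $\widetilde J_s$ to $J_s$ by applying the operation of Lemma \ref{l:krein}(2) to each basis vector in turn. Therefore
\begin{equation}\label{e:c3}
 2\,[P(J_s):P(J_0)]\doteq\dim(\cV_s^+\oplus\cV_s^0)+\sig(q|\cV_s^+\oplus\cV_s^0).
\end{equation}

Combining \eqref{e:c1}, \eqref{e:c2} and \eqref{e:c3} with the definition of $h_s$, we find
\[
 4I(s)\doteq-\dim\cV_s-\sig(q|\cV_s),
\]
which is constant.
\end{proof}

\section{The index formula and its consequences}\label{s:index}

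Let $M$ be a compact even dimensional manifold with boundary $N$, and let $\sD$ be a graded Dirac operator on $M$. We assume that all structures are of product type near $N$. There $\sD^+=\mathsf c(dx)(\partial_x+D)$, where $x$ is the inward normal coordinate. For a projection $P$ on the boundary, $\ind(p\sD^+p,P)$ denotes the index under the condition $P(u|_N)=0$. We write $p$ also for its restriction to $N$.

\begin{theorem}\label{t:index}
For every projection $p\in\Mat_r(C^\infty(M))$ which is independent of $x$ near $N$,
\[
 \ind(p\sD^+p,P_p)=\int_M\omega_\sD\wedge\ch(p)-\langle\eta^\bullet(D),\ch_\bullet(p)\rangle-h(p).
\]
The series on the right converges absolutely. No invertibility or almost flatness is assumed.
\end{theorem}

\begin{proof}
The difference $P_p-P_{\APS}$ has order $-1$. So $P_p$ is an elliptic boundary condition, and the Agranovich--Dynin formula \cite[Prop.~21.4]{BBWo93} gives
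\[
 \ind(p\sD^+p,P_p)=\ind(p\sD^+p,P_{\APS})-[P_p:P_{\APS}].
\]
Insert \eqref{i:aps} and Proposition \ref{p:xi}.
\end{proof}

\begin{corollary}\label{c:modZ}
Let $D$ be a Dirac operator on a closed odd dimensional manifold $N$. Let $E$ be any hermitian bundle with a unitary connection. Then there is a projection $p$ whose Grassmann connection is that of $E$, and for every such $p$
\[
 \xi(D_E)\equiv\sum_{k\ge0}\langle\eta^{2k}(D),\ch_{2k}(p)\rangle+h(p)\pmod{\mathbb Z}.
\]
\end{corollary}

\begin{proof}
The projection exists by the theorem of Narasimhan and Ramanan \cite{NaRa61}. The congruence follows from Proposition \ref{p:xi}.
\end{proof}

For flat $E$ this is a series for the $\mathbb R/\mathbb Z$-valued index $\xi(D_E)-\operatorname{rank}(E)\,\xi(D)$ of \cite{APS76}. For a $\mathrm{Spin}^c$ Dirac operator, the numbers $\xi(D_E)\bmod\mathbb Z$ and the index form give the pairing of $[D]$ with $K^{-1}(N;\mathbb R/\mathbb Z)$ \cite{Lot94}. That pairing determines the class $[D]\in K_1(N)$, including the torsion which is lost in periodic cyclic cohomology.

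\section{Relation with the almost flat theory}

We first recover the theorem of Getzler and Wu, with their constant.

\begin{corollary}
If $\|[D,p]\|<\lambda_1$, then $h(p)=0$ and $[P_p:P_{\APS}]=0$. Hence $\langle\eta^\bullet(D),\ch_\bullet(p)\rangle=\xi(pDp)$.
\end{corollary}

\begin{proof}
Put $b=\|[D,p]\|$. Then $\|D_s-D\|=(1-s)b$, and for real $u$
\[
 (T_s+iu)^*(T_s+iu)=D_s^2+u^2+2ius[D,p]\ge\big(\lambda_1-(1-s)b\big)^2-s^2b^2>0 .
\]
So $\cV_s^0=0$ for all $s\in[0,1]$, and $P(J_s)$ is a continuous path from $P_{\APS}$ to $P_p$.
\end{proof}

Beyond this range the pairing has integer jumps, although each of its terms is continuous in $p$. This can be seen on the circle $\mathbb R/2\pi\mathbb Z$, with $D=-i\partial_\vartheta+\frac12$. Here $\lambda_1=\frac12$. The function $a\mapsto\eta(D+a)$ has period one, and it equals $-2a$ for $|a|<\frac12$. Given an integer diagonal matrix $\Xi$ and a constant projection $p_0$, put
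\[
 p=e^{i\vartheta\Xi}p_0e^{-i\vartheta\Xi}.
\]
Conjugation by $e^{i\vartheta\Xi}$ turns $(D,p)$ into $(D+\Xi,p_0)$.

\begin{example}\label{ex}
Let $l$ be a positive integer, and take
\[
 \Xi=\diag(l,0),\qquad2p_0-1=\begin{pmatrix}\cos\varphi&\sin\varphi\\\sin\varphi&-\cos\varphi\end{pmatrix}.
\]
Then $\|[D,p]\|=\frac l2|\sin\varphi|$, which can be as large as we like. The operator $qD$ is a sum of $2\times2$ blocks, indexed by $y\in\mathbb Z+\frac12$, with trace $l\cos\varphi$ and determinant $-y(y+l)$.

In the $l$ blocks with $-l<y<0$, both eigenvalues have real parts of the sign of $\cos\varphi$. In the other blocks the eigenvalues are real, of opposite signs, and equal to $\frac l2\cos\varphi\pm(|y+\frac l2|+O(|y|^{-1}))$. These blocks contribute $-2l\cos\varphi$ to $\eta(qD)$. By Theorem \ref{t:sum},
\[
 \langle\eta^\bullet(D),\ch_\bullet(p)\rangle=\frac l2\big(\sgn\cos\varphi-\cos\varphi\big).
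\]
At $\varphi=\pi/2$ the series converges to the midpoint of the jump, and $h(p)=l/2$.
\end{example}

The next statement shows that no other choice of normalized cochain would allow one to keep the boundary condition $P_{\APS}$.

\begin{proposition}\label{p:nogo}
There is no even normalized cochain $\Phi^\bullet$ on $C^\infty(S^1)$ such that $\sum_n\langle\Phi^n,\ch_n(p)\rangle$ converges to $\xi(pDp)$ for all projections $p$ with $pDp$ invertible.
\end{proposition}

\begin{proof}
For $n>0$ a normalized cochain takes opposite values on $\ch_n(p)$ and on $\ch_n(1-p)$. So the existence of $\Phi^\bullet$ would imply
\[
 \eta(pDp)+\eta\big((1-p)D(1-p)\big)=r\,\eta(D)=0
\]
whenever both operators are invertible.

Take $\Xi=\diag(0,1,2)$, and let $p_0$ project onto the line through $(\sqrt5,\sqrt2,\sqrt2)$. The compression of $\Xi$ to this line is $\frac23$. Its compression to the orthogonal plane has the eigenvalues $\frac23$ and $\frac53$. Both operators are therefore invertible, and the sum above is $3\,\eta(D-\frac13)=2$.
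\end{proof}

We can now say precisely how our results relate to \cite[Sec.~4.4]{LMP12}. The eta cochain is not entire, as shown there. The formula of Getzler and Wu, with the boundary condition $P_{\APS}$, also does not extend to all bundles, by Proposition \ref{p:nogo}. But neither fact restricts the pairing itself. The radius of convergence measures the norms of the $\eta^n(D)$ on arbitrary arguments, whereas the Chern character of a projection obeys the additional inequality \eqref{e:key}.

Nor does convergence force the spectral flow to vanish. For a smooth path of projections from $p_0$ to $p_1$, write $\ch_\bullet(p_1)-\ch_\bullet(p_0)=(b+B)\Tch_\bullet$. Summation by parts gives
\begin{multline*}
 \sum_{k\le n}\langle\eta^k,\ch_k(p_1)-\ch_k(p_0)\rangle\\
 =\sum_{k\le n}\langle b\eta^k+B\eta^{k+2},\Tch_{k+1}\rangle-\langle B\eta^{n+2},\Tch_{n+1}\rangle .
\end{multline*}
The cochain $(b+B)\eta^\bullet$ is, up to sign, the index current of $N$ \cite{Wu93}. So for large $n$ the sum on the right is independent of $n$, and it varies continuously with the path. The last term is the one that occurs in the higher Atiyah--Patodi--Singer identity of \cite[Sec.~4.3]{LMP12}. For an entire cochain it would tend to zero. By Theorem \ref{t:conv} it always has a limit as $n\to\infty$. This limit carries the jumps of the pairing, such as the one in Example \ref{ex}.

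\backmatter
\end{document}
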